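\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\Xin}{X_{\mathrm{in}}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
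\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Quantum Instability of the Kerr Cauchy Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kerr spacetime, Cauchy horizon, Dirac operator, Hadamard state, Feynman propagator, renormalized stress-energy tensor}

\begin{document}

\begin{abstract}
The renormalized stress-energy tensor of a quantum field is expected to diverge at the Cauchy horizon inside a black hole.
In four dimensions, the evidence that its leading singularity has a nonzero coefficient has come from numerical and formal calculations.
We derive an exact formula for the spherical mean of this coefficient for the massless Dirac field on every rotating subextremal Kerr spacetime, and we prove that it is positive if the black hole rotates fast enough.
The energy flux then blows up like the inverse square of the affine distance to the Cauchy horizon, in the Unruh state and in all Hadamard states which settle down to it.
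The method has a parallel in local index theory on Lorentzian manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

The interior of a rotating black hole ends at a Cauchy horizon, a null hypersurface beyond which the metric extends smoothly but is no longer determined by initial data.
Penrose's strong cosmic censorship conjecture predicts that perturbations turn this horizon into a singularity.
Classical perturbations do so only in a weak sense, since the metric remains continuous \cite{DL}.
\smallskip

Birrell and Davies \cite{BD} and Hiscock \cite{His} argued around 1980 that quantum fields have a divergent stress-energy tensor at such horizons.
Hollands, Wald, and Zahn \cite{HWZ} made the question precise for the scalar field on Reissner--Nordstr\"om--de Sitter spacetimes.
They found that the component transversal to the horizon behaves like $CV^{-2}$, where $V$ is a regular coordinate vanishing on the horizon and $C$ does not depend on the state.
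Hintz and Klein \cite{HiK} extended this to arbitrary positive spectral gap and, assuming mode stability, to Kerr--de Sitter spacetimes.
These theorems leave open whether $C\neq0$.
The coefficient is a renormalized mode sum without an evident sign.
It has been evaluated numerically for charged \cite{ZLO,HKZ} and for rotating black holes \cite{ZCOO,KSCH}, and by an asymptotic calculation for nearly extremal charged ones \cite{ZO}.
To our knowledge, its nonvanishing has not been proved for any four-dimensional black hole.
\smallskip

Our approach has a parallel in the local index theorem of B\"ar and Strohmaier \cite{BS}.
They attach a Feynman propagator to each of the two boundary components of a spacetime.
The two have the same Hadamard expansion, so their difference is smooth.
The flux of the resulting current is the trace of a difference of projections, and each propagator is evaluated at the boundary to which it is adapted.
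For us the spacetime is the black hole interior and the boundary components are the outer and the inner horizon.
The Dirac current is replaced by the energy current, and the trace is taken per unit of Killing time.
The trace is then no longer an index, but it can still be computed.
This leads to two results for the massless Dirac field on the Kerr spacetime with parameters $0<a<M$.
\smallskip

(1)
We find a closed expression for the radiation arriving at the inner horizon.
Label the separated solutions by their frequency $\omega$ and angular quantum numbers $j,m$.
Let $\Gamma$ be the transmission probability of the exterior and $\RR$ the reflection probability of the interior.
Let $\kappa_\pm$ and $\Omega_\pm$ be the surface gravities and angular velocities of the horizons $r=r_\pm$, and put
\begin{equation}\label{eq:fermi}
\omega_\pm=\omega-m\Omega_\pm,\qquad n_\pm=\big(1+e^{2\pi\omega_\pm/\kappa_\pm}\big)^{-1}.
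\end{equation}
Proposition~\ref{prop:occupation} contains the following identity.

\begin{prop*}
In the Unruh state, the ingoing mode of frequency $\omega>0$ reaches the inner horizon with occupation number
$$
n=(1-\Gamma)\,n_-+\Gamma\,\RR .
$$
\end{prop*}

The mode sums in the works cited above contain an interference term which depends on the scattering phases of both regions.
Here it is eliminated by continuing the radial equation through the complex plane.
Such continuations are familiar from the monodromy approach to black hole scattering \cite{MN,CLMR}.
\smallskip

(2)
We determine the sign of the resulting series near extremality.
Let $\Delta=(r-r_+)(r-r_-)$ and let $\ell$ be the velocity field of the outgoing principal null geodesics with affine parameter $r$.
These geodesics cross the Cauchy horizon transversally.
Theorems~\ref{thm:flux} and \ref{thm:positive} together give

\begin{theorem*}
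Let $0<a<M$.
Consider the Unruh state of the massless Dirac field, or any Hadamard state which settles down to it.
Then, as the spheres $S^2$ approach the Cauchy horizon along $\ell$,
$$
\lim_{r\searrow r_-}\Delta^2\int_{S^2}\la T(\ell,\ell)\ra\dA=4(r_-^2+a^2)\,\FF,
\qquad
\FF=\frac1\pi\sum_{j,m}\int_0^\infty\omega_-\,\Gamma\,(\RR-n_-)\,d\omega .
$$
There are absolute constants $a_0<1$ and $c>0$ such that $\FF\ge cM^{-2}$ whenever $a_0M\le a<M$.
\end{theorem*}

This proves the conjectured divergence for rapidly rotating Kerr black holes.
The positive sign comes from the spontaneous emission of corotating particles \cite{Un74}, which persists when the temperature tends to zero.
For $a<a_0M$ we do not decide whether $\FF$ vanishes.
We do show for all $0<a<M$ that none of these states has a Hadamard extension across the Cauchy horizon (Corollary~\ref{cor:noextension}).
The metric is fixed throughout, and we make no claim about backreaction.
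\smallskip

We use the construction and the Hadamard property of the Unruh state, due to G\'erard, H\"afner, and Wrochna \cite{GHW} and to H\"afner and Klein \cite{HaK}.
Subtracting a state which is regular at the inner horizon is also the method of \cite{HWZ,HiK} for scalar fields.
For the Dirac field we construct such a state here.
\smallskip

Section~\ref{sec:setup} fixes the notation.
In Section~\ref{sec:unruh} we compute the Unruh state in the interior, and in Section~\ref{sec:inner} we construct the state belonging to the inner horizon.
The two are compared in Section~\ref{sec:flux}, where the main theorems are proved.
The appendix contains the estimates for the radial equation, which are uniform in the extremal limit.

\section{The setup}\label{sec:setup}

\subsection{The Kerr spacetime}

Let $0<a<M$ and put
$$
\delta=\sqrt{M^2-a^2},\qquad r_\pm=M\pm\delta,\qquad \kappa_\pm=\frac{\delta}{r_\pm^2+a^2},\qquad \Omega_\pm=\frac{a}{r_\pm^2+a^2}.
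$$
With $\rho^2=r^2+a^2\cos^2\vartheta$, the metric is
$$
g=-\frac{\Delta}{\rho^2}(dt-a\sin^2\vartheta\,d\varphi)^2+\frac{\sin^2\vartheta}{\rho^2}\big((r^2+a^2)d\varphi-a\,dt\big)^2+\rho^2\Big(\frac{dr^2}{\Delta}+d\vartheta^2\Big).
$$
We write $\mathrm{dA}=\sin\vartheta\,d\vartheta\,d\varphi$.
The principal null directions are
$$
\ell=\partial_r+\Delta^{-1}\KK,\qquad \underline\ell=\partial_r-\Delta^{-1}\KK,\qquad\text{where }\KK=(r^2+a^2)\partial_t+a\partial_\varphi .
$$
Let $X$ be the region $r>r_-$ in ingoing Kerr coordinates.
It consists of the exterior, the future event horizon, and the interior $\Xin=\{r_-<r<r_+\}$.
In $\Xin$ the function $-r$ is a time function and $\Sigma=\{r=M\}\cong\R\times S^2$ is a Cauchy hypersurface.
There we put
$$
r_*=\int_M^r\frac{r^2+a^2}{\Delta}\,dr,\qquad u=t-r_*,\qquad v=t+r_* .
$$
Then $\ell u=0$, and $r_*\to+\infty$ as $r\searrow r_-$.

Near each horizon $r=r_\pm$ we use Kruskal coordinates $(U,V,\vartheta,\varphi-\Omega_\pm t)$, where
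$$
r-r_\pm=\mp UV,\qquad |V/U|=e^{\pm2\kappa_\pm t}.
$$
The metric extends analytically to all four quadrants for small $|UV|$, see \cite{ON}.
Along the horizons, $\partial_U$ and $\partial_V$ are future directed.
The interior is the quadrant $U,V>0$ at $r_+$ and the quadrant $U,V<0$ at $r_-$.
By the \emph{Cauchy horizon} we mean the part $\{V=0,\,U<0\}$ of the inner horizon.
It is reached as $r\searrow r_-$ with $u$ fixed, so that $v\to\infty$.
The sphere $U=V=0$ at $r_-$ is denoted by $\BB$.

\subsection{The Dirac equation}

We use Chandrasekhar's form of the massless Dirac equation \cite[Ch.~10]{Ch}.
A spinor field is described by two functions $\Psi_1,\Psi_2$ of $(t,r)$ with values in the spinor fields on $S^2$.
In his notation, $\Psi_1=(f_1,g_2)$ and $\Psi_2=(\Delta/2)^{1/2}(g_1,f_2)$, up to a constant factor.
The equation reads
\begin{equation}\label{eq:dirac}
\Delta^{1/2}\,\ell\,\Psi_1=\A\Psi_2,\qquad \Delta^{1/2}\,\underline\ell\,\Psi_2=\A\Psi_1,\qquad \A=\A_0+a\,b\,i\partial_t .
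\end{equation}
Here $\A_0$ is the Dirac operator of the round sphere and $b$ is a smooth axisymmetric Hermitian endomorphism field of norm $\sin\vartheta$.
In $\Xin$ we take $\Delta^{1/2}=i|\Delta|^{1/2}$.

The components with respect to a frame which is analytic across the future event horizon are $(\Delta^{-1/2}\Psi_1,\Psi_2)$.
In a Kruskal chart they are
\begin{equation}\label{eq:kruskalframe}
\big(|U|^{-1/2}\Psi_1,\ |V|^{-1/2}\Psi_2\big),
\end{equation}
up to constant phases depending on the quadrant.

The flux of the Dirac current $\mathsf j$ through $r=\mathrm{const}$ is $(|\Psi_1|^2+|\Psi_2|^2)\,dt\dA$ where $\Delta<0$, and $\pm(|\Psi_1|^2-|\Psi_2|^2)\,dt\dA$ where $\Delta>0$.
The flux through $\{U=0\}$ is $|\Psi_2|^2(\kappa_\pm|V|)^{-1}dV\dA$.
Accordingly, the \emph{trace} of a solution on $\{U=0\}$ means the restriction of the second component of \eqref{eq:kruskalframe}.
On $\{V=0\}$ we use the first component.

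In $\Xin$ we have $g(\mathsf j,\ell)=2|\Delta|^{-1}|\Psi_2|^2$.
The component $T(\ell,\ell)$ of the classical stress-energy tensor arises from this Hermitian form by inserting $-i\nabla_\ell$ and taking the real part.
Since the spinor defining $\ell$ is parallel along $\ell$, this gives $T(\ell,\ell)=2|\Delta|^{-1}\Im\la\Psi_2,\ell\Psi_2\ra$.
Inner products are antilinear in the first argument.
By \eqref{eq:dirac},
\begin{equation}\label{eq:T}
\Delta^2\,T(\ell,\ell)=4\Re\la\Psi_2,i\KK\Psi_2\ra-2|\Delta|^{1/2}\Re\la\Psi_2,\A\Psi_1\ra .
\end{equation}

\subsection{Separated solutions}

For $\omega\in\R$ the operator $\A(\omega)=\A_0+a\omega b$ has an orthonormal eigenbasis $Z_{jm}(\omega)$ which depends analytically on $\omega$.
Here $j\in\Z\setminus\{0\}$, and $m\in\Z+\frac12$ is the azimuthal number, with $|m|<|j|$.
The eigenvalues $\lambda=\lambda_{jm}(\omega)$ satisfy
\begin{equation}\label{eq:lambda}
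|\lambda-j|\le a|\omega| .
\end{equation}
A \emph{mode} is a solution $(2\pi)^{-1/2}e^{-i\omega t}\,y(r)\otimes Z_{jm}(\omega)$ with $y=(y_1,y_2)$.
A \emph{wave packet} is a superposition of modes with finitely many $(j,m)$ and smooth compactly supported coefficients in $\omega$.
In terms of the Pauli matrices, \eqref{eq:dirac} becomes
\begin{equation}\label{eq:radial}
\frac{dy}{dr}=\Big(\frac{iK}{\Delta}\sigma_3+\frac{\lambda}{\Delta^{1/2}}\sigma_1\Big)y,\qquad K=(r^2+a^2)\omega-am .
\end{equation}
We have
\begin{equation}\label{eq:nu}
\frac K\Delta=\omega+\frac{\nu_+}{r-r_+}+\frac{\nu_-}{r-r_-},\qquad \nu_\pm=\pm\frac{\omega_\pm}{2\kappa_\pm},\qquad \nu_\infty:=\nu_++\nu_-=2M\omega .
\end{equation}
In particular, $n_\pm=(1+e^{\pm4\pi\nu_\pm})^{-1}$.
On the real axis, $|y_1|^2-|y_2|^2$ is constant where $\Delta>0$, and $|y_1|^2+|y_2|^2$ is constant where $\Delta<0$.

On either side of $r_\pm$, with $z=|r-r_\pm|$, there is a basis of solutions
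\begin{equation}\label{eq:frobenius}
z^{i\nu_\pm}\big(p_1,\,z^{1/2}p_2\big),\qquad z^{-i\nu_\pm}\big(z^{1/2}q_1,\,q_2\big),
\end{equation}
where $p_i,q_i$ are analytic in $r$ and $p_1(r_\pm)=q_2(r_\pm)=1$.
The coefficients of a solution in this basis are its \emph{amplitudes}.
The first is the outgoing and the second the ingoing amplitude.

A solution on $(r_-,r_+)$ has amplitudes $A\in\C^2$ at $r_+$ and $B\in\C^2$ at $r_-$, and $A\mapsto B$ is unitary.
For $\omega\ne0$ let $J$ be the solution on $(r_+,\infty)$ with
\begin{equation}\label{eq:jost}
J(r)=e^{i\omega r}r^{i\nu_\infty}\big((1,0)+o(1)\big)\quad\text{as }r\to\infty .
\end{equation}
Its amplitudes $(\alpha,\beta)$ at $r_+$ satisfy $|\alpha|^2-|\beta|^2=1$.

\begin{definition}
The \emph{transmission probability} of the exterior is $\Gamma=|\alpha|^{-2}\in(0,1]$.
The \emph{reflection probability} $\RR\in[0,1]$ of the interior is the value of $|B_2|^2$ for $A=(1,0)$.
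\end{definition}

Both are unchanged under $\lambda\mapsto-\lambda$ and under $(\omega,m)\mapsto(-\omega,-m)$.
By charge conjugation, the latter substitution also preserves the family of numbers $|\lambda_{jm}(\omega)|$, $j\in\Z\setminus\{0\}$.

\subsection{Hadamard states}\label{sec:hadamard}

For a globally hyperbolic region $Y$ let $\Sol(Y)$ be the Hilbert space of solutions with square integrable Cauchy data, and let $S$ be the causal propagator.
The two-point functions of a state are given by operators $c^\pm\ge0$ on $\Sol(Y)$ with $c^++c^-=1$, where $c^-$ describes the occupied modes.
Every such pair comes from a quasifree state.
Let $\Lambda^\pm$ be the bisolution whose Cauchy data form the Schwartz kernel of $c^\pm$.

Let $\NN^+$ be the set of null covectors which are negative on future directed timelike vectors, and let $\NN^-=-\NN^+$.
The state is \emph{Hadamard} if
$$
\mathrm{WF}'(\Lambda^\pm)=\mathrm{WF}'(S)\cap(\NN^\pm\times\NN^\pm).
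$$
By the Cauchy--Schwarz inequality this is equivalent to the following local condition, see \cite{SVW,GHW}.
For each nonzero covector $q\notin\NN^\pm$,
\begin{equation}\label{eq:hadamard}
\la Sf_\xi,c^\pm Sf_\xi\ra=O(|\xi|^{-\infty}),\qquad f_\xi=e^{i\la\xi,\cdot\ra}f,
\end{equation}
for all test sections $f$ supported in a small chart around the base point of $q$ and all $\xi$ in a conic neighborhood of $q$.
The condition is automatic unless $q$ is null.
The set of points over which it holds is open.
If this set contains a Cauchy hypersurface, it is all of $Y$ by propagation of singularities.

A Hadamard state determines a Feynman propagator, which differs from the retarded one by a multiple of $\Lambda^-$.
Near the diagonal, $\Lambda^-$ is the sum of a locally constructed Hadamard series and a regular part \cite{SV}.
The \emph{renormalized stress-energy tensor} $\la T\ra$ is obtained by applying the classical expression to the regular part and adding local curvature terms \cite{DHP}.
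We use only the following two properties, which hold for any choice of these terms.
\begin{enumerate}
\item[(T1)] $\la T\ra$ is a smooth tensor field which depends locally and covariantly on $\Lambda^-$ and $g$.
\item[(T2)] The kernels $\Lambda^-$ of two Hadamard states differ by a smooth bisolution, and the difference of the tensors $\la T\ra$ is the classical expression applied to it.
\end{enumerate}

A state on $\Xin$ is called \emph{separated} if $c^\pm$ acts by a $2\times2$ matrix on the solutions of \eqref{eq:radial} for each $(\omega,j,m)$.
Its \emph{occupation number} is $\la e,c^-e\ra$, where $e$ is the solution with $B=(0,1)$.

\section{The Unruh state in the interior}\label{sec:unruh}

The past boundary of $X$ consists of past null infinity $\II^-$ and the complete null hypersurface $\HH=\{V=0\}$ at $r_+$.
The following is proved for Weyl fields in \cite{GHW}, based on the scattering theory of \cite{HN}.
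The Hadamard property is shown there for small $a/M$, and in \cite{HaK} for all $a<M$.
We apply it to both chiralities.

\begin{theorem}[\cite{HN,GHW,HaK}]\label{thm:unruh}
Taking traces identifies $\Sol(X)$ unitarily with $L^2(\HH)\oplus L^2(\II^-)$.
Let $c_\Un^\pm$ be the projection onto positive, respectively negative, frequencies with respect to $U$ on $\HH$ and to advanced time on $\II^-$.
The resulting state, called the Unruh state, is Hadamard on $X$.
\end{theorem}

Positive frequency functions extend holomorphically to the lower half-plane.
By the Mellin transform, the distributions $(U\mp i0)^{-1/2+i\mu}$, $\mu\in\R$, form a generalized orthogonal basis of the positive, respectively negative, frequency subspace of $L^2(\R)$.
Following Unruh \cite{Un76}, we obtain the corresponding modes by analytic continuation.

\begin{lemma}\label{lem:unruh}
The restriction of the Unruh state to $\Xin$ is separated.
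In terms of the amplitudes $A$ it is given for $\omega\neq0$ by
\begin{equation}\label{eq:cU}
c_\Un^\pm=\frac{\Gamma}{1+e^{\mp4\pi\nu_+}}\,|w^\pm\ra\la w^\pm|+\mathbf 1_{\{\pm\omega>0\}}\,\Gamma\diag(0,1),
\qquad w^\pm=\big(\pm\alpha e^{\mp2\pi\nu_+},\,\beta\big).
\end{equation}
\end{lemma}

\begin{proof}
By the Riemann--Lebesgue lemma, the traces of a wave packet supported in $\omega\ne0$ can be read off from the asymptotics of its radial functions.
We obtain $\Lambda_\Un^\pm$ by integrating $\psi\otimes\bar\psi$ over modes $\psi$ whose traces form a generalized orthonormal basis of the range of $c_\Un^\pm$.

We start with $\II^-$.
The solution $\alpha(\bar J_2,\bar J_1)-\bar\beta J$ has amplitudes $(0,1)$ at $r_+$, and the modulus of its second component tends to $|\alpha|$ at infinity.
Its mode extends smoothly to $\Xin$ with $A=(0,1)$ and has zero trace on $\HH$.
Division by $\alpha$ normalizes it.
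This gives the second term in \eqref{eq:cU}.

The mode defined by $J$ has zero trace on $\II^-$.
In ingoing coordinates, the radial dependence of its regular components is $(r-r_+)^{i\nu_+}(\Delta^{-1/2}J_1,J_2)$, up to a scalar factor which is analytic at $r_+$.
Continue this to $r<r_+$ through $\pm\Im r>0$.
The result is a weak solution on $X$ with $A=w^\pm$.
The sign in $w^-$ appears because the continuation of $\Delta^{1/2}$ through the lower half-plane is $-i|\Delta|^{1/2}$.
Since $r-r_+=-UV$ and $V>0$, the trace on $\HH$ is a multiple of $(U\mp i0)^{-1/2+2i\nu_+}Z_{jm}$.
Its amplitudes on the two halves of $\HH$ have moduli $|\alpha|$ and $|\alpha|e^{\mp2\pi\nu_+}$.
Normalizing gives the first term in \eqref{eq:cU}.
\end{proof}

\begin{prop}\label{prop:occupation}
The occupation number $n$ of the Unruh state satisfies
$$
n-n_-=
\begin{cases}
\Gamma\,(\RR-n_-)&\text{if }\omega>0,\\
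\Gamma\,(1-\RR-n_-)&\text{if }\omega<0.
\end{cases}
$$
\end{prop}

\begin{proof}
Let $\omega>0$ and continue $J$ to the upper half-plane.
We claim that \eqref{eq:jost} holds uniformly for $0\le\arg r\le\pi$.
A transformation of the form $1+O(r^{-1})$ removes the off-diagonal term of order $r^{-1}$ from \eqref{eq:radial}.
After dividing by $e^{i\omega r}r^{i\nu_\infty}$ we are left with
$$
\tilde y'=\diag\big(0,-2i(\omega+\nu_\infty/r)\big)\tilde y+O(r^{-2})\tilde y .
$$
Integrate this along the rays $r'=r+is$, $s\ge0$, with limit $(1,0)$ at infinity.
The factor $e^{2i\omega(r'-r)}(r'/r)^{2i\nu_\infty}$ in the resulting Volterra equation is bounded, and $\int_0^\infty|r+is|^{-2}ds\le\pi/(2|r|)$ for $\Im r\ge0$.
Iteration gives a solution $\tilde y=(1,0)+O(|r|^{-1})$.
This proves the claim.

Letting $r\to-\infty$ we find that $|J_1|^2-|J_2|^2=e^{-2\pi\nu_\infty}$ on $(-\infty,r_-)$.
On $(r_-,r_+)$ the continuation of $J$ has $A=e^{\pi\nu_+}w^+$.
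Let $B$ be the amplitudes at $r_-$ of the solution with $A=w^+$.
Passing above $r_-$ multiplies them by $e^{-\pi\nu_-}$ and $e^{\pi\nu_-}$.
Hence
$$
e^{2\pi\nu_+}\big(e^{-2\pi\nu_-}|B_1|^2-e^{2\pi\nu_-}|B_2|^2\big)=e^{-2\pi\nu_\infty}.
$$
Together with $|B|=|w^+|$ this gives the two equations
\begin{align*}
|B_1|^2-e^{4\pi\nu_-}|B_2|^2&=e^{-4\pi\nu_+},\\
|B_1|^2+|B_2|^2&=\Gamma^{-1}(1+e^{-4\pi\nu_+})-1 .
\end{align*}
Subtracting them yields
$$
\frac{\Gamma\,|B_2|^2}{1+e^{-4\pi\nu_+}}=\frac{1-\Gamma}{1+e^{4\pi\nu_-}}=(1-\Gamma)(1-n_-).
$$
The solution with $A=(0,1)$ has $|B_2|^2=1-\RR$.
Thus \eqref{eq:cU} shows that
$$
1-n=\la e,c_\Un^+e\ra=(1-\Gamma)(1-n_-)+\Gamma(1-\RR),
$$
which is the assertion.
For $\omega<0$ the same argument in the lower half-plane, with $w^-$ and $c_\Un^-$, gives $n=(1-\Gamma)n_-+\Gamma(1-\RR)$.
\end{proof}

\section{A Hadamard state at the inner horizon}\label{sec:inner}

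The second state is of Hartle--Hawking type.
We define it by placing a mirror just behind the inner horizon, so that the ring singularity and the closed timelike curves play no role.
The Hadamard condition is checked with oscillatory test sections, as in \cite{GHW}.

\begin{prop}\label{prop:inner}
There is a separated Hadamard state $c_0^\pm$ on $\Xin$ with occupation number $n_-$ whose two-point functions agree near $\BB$ with those of a Hadamard state on a neighborhood of $\BB$.
\end{prop}

\begin{proof}
We use the Kruskal coordinates at $r_-$.
Choose $\eta>0$ so small that $U+V$ is a time function on $\{|U|,|V|<2\sqrt\eta\}$.
Let $\Sigma_0=\{U+V=0,\ |UV|<\eta\}$ and let $\OO$ be its domain of dependence in that set.
This is a globally hyperbolic neighborhood of $\BB$.
\smallskip

\emph{Step 1: Modes.}
In the quadrant $U<0<V$, consider the mode whose radial function satisfies $y_1=y_2>0$ at $r=r_--\eta$.
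Its two amplitudes at $r_-$ have the same nonzero modulus, because $|y_1|^2-|y_2|^2=0$.
By \eqref{eq:frobenius}, its components \eqref{eq:kruskalframe} are $Z_{jm}$ times a linear combination of
\begin{equation}\label{eq:types}
\big((-U)^{-\frac12+2i\nu_-}p_1,\ (-U)^{\frac12+2i\nu_-}p_2\big)
\quad\text{and}\quad
\big(V^{\frac12-2i\nu_-}q_1,\ V^{-\frac12-2i\nu_-}q_2\big),
\end{equation}
where $p_i,q_i$ are analytic functions of $UV$.
Continue the powers through $\Im U,\Im V<0$ to obtain $Y^+$, and through $\Im U,\Im V>0$ to obtain $Y^-$.
These are locally integrable weak solutions on all four quadrants.

In the opposite quadrant $V<0<U$, both expressions in \eqref{eq:types} acquire the same factor $e^{\mp2\pi\nu_-}\diag(\mp i,\pm i)$.
This has two consequences.
First, every superposition of the $Y^\pm$ satisfies $|\Psi_1|=|\Psi_2|$ pointwise on both components of $\{UV=-\eta\}$.
So there is no flux through them.
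Second, we can normalize $Y^\pm$ so that its squared amplitudes on the two halves of $\{U=0\}$ add up to $1$, and then the same is true on $\{V=0\}$.

The traces of $Y^\pm$ on these horizons are multiples of $(V\mp i0)^{-1/2-2i\nu_-}Z_{jm}$ and $(U\mp i0)^{-1/2+2i\nu_-}Z_{jm}$.
Let $\mathcal C=\mathcal C^+\oplus\mathcal C^-$ be the Hilbert space of square integrable coefficients for the $Y^\pm$.
Taking the trace on either horizon thus defines a unitary map from $\mathcal C$ onto the $L^2$-space of that horizon.
It maps $\mathcal C^+$ and $\mathcal C^-$ onto the positive and the negative frequency subspace.
\smallskip

\emph{Step 2: The state.}
Let $\psi_\phi$ be the wave packet with coefficients $\phi$.
Integration by parts in $\omega$ shows that the two parts of $\psi_\phi$ corresponding to \eqref{eq:types} gain factors $(1+|\log|U||)^{-N}$ and $(1+|\log|V||)^{-N}$ for every $N$.
Hence $\psi_\phi$ has square integrable data on $\Sigma_0$, and no flux is lost at $\BB$ or at $t=\pm\infty$.
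The divergence theorem, applied between $\Sigma_0$, $\{U=0\}$, and $\{UV=-\eta\}$, shows that $\phi\mapsto\psi_\phi$ extends to an isometry $E\colon\mathcal C\to\Sol(\OO)$.
Let $P^+$ be the projection onto $\mathcal C^+$ and put
$$
c^+=EP^+E^*,\qquad c^-=1-c^+ .
$$
This defines a state on $\OO$ with $\Lambda^+=\sum_{j,m}\int Y^+\otimes\overline{Y^+}\,d\omega$.

In the quadrant $U,V<0$ the amplitudes of $Y^+$ satisfy
$$
|B_1|^2=\frac1{1+e^{-4\pi\nu_-}}=n_-,\qquad |B_2|^2=1-n_- .
$$
So $Y^+$ defines a unit vector in the solution space of \eqref{eq:radial} on $(r_-,r_+)$.
Let $c_0^+$ be the projection onto it and let $c_0^-=1-c_0^+$.
This is a separated state on $\Xin$ with occupation number $n_-$, and $\Lambda_0^+=\Lambda^+$ on $\OO\cap\Xin$.
\smallskip

\emph{Step 3: The Hadamard condition.}
Let $q\in\NN^\mp$ be a covector at a point $p\in\BB$.
Since $\BB$ is spacelike, the null geodesic determined by $q$ is transversal to at least one of the two horizons.
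By symmetry we may assume that this is $\{U=0\}$.
Let $\iota\colon\mathcal C\to L^2(\{U=0\})$ be the unitary map from Step~1.

Near $p$ the geodesic meets the closed region $D=\{U(U+V)\le0\}$ between $\Sigma_0$ and $\{U=0\}$ only in $p$.
Choose a cutoff function $\zeta$ with small support which equals $1$ near $p$.
Let $f_\xi$ be as in \eqref{eq:hadamard}, put $\psi_\xi=Sf_\xi$, and let $h_\xi$ be the trace of $\zeta\psi_\xi$ on $\{U=0\}$.
Their $L^2$-norms grow at most polynomially in $\xi$.

For each $N$, the sections $|\xi|^Nf_\xi$ tend to zero in H\"ormander's space of distributions with wavefront set in a small closed cone around $q$.
The operator $S$ and the restriction to a transversal hypersurface are sequentially continuous on such spaces \cite[Sec.~8.2]{Ho}.
If the support of $f$ and the cone are small enough, this has the following consequences.
\begin{enumerate}
\item[(a)] $\psi_\xi=O(|\xi|^{-\infty})$ on $D\cap\operatorname{supp}d\zeta$ and on $\Sigma_0\cap\operatorname{supp}(1-\zeta)$.
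\item[(b)] $\|h_\xi^\pm\|=O(|\xi|^{-\infty})$, where $h_\xi^+$ and $h_\xi^-$ denote the positive and negative frequency parts with respect to $V$, and the sign is opposite to that of $q\in\NN^\mp$.
\end{enumerate}
For (b) note that $q(\partial_V)\ne0$ by transversality, with the sign prescribed by $\NN^\mp$.

Apply Green's formula on $D$ to $\psi_\phi$ and $\zeta\psi_\xi$.
The $L^2$-norm of $\psi_\phi$ on $\operatorname{supp}\zeta$ is $O(\|\phi\|)$ by conservation of the current.
Hence (a) gives
$$
\la E\phi,\psi_\xi\ra=\la\iota\phi,h_\xi\ra+O(|\xi|^{-\infty})\|\phi\|,
$$
that is, $E^*\psi_\xi=\iota^*h_\xi+O(|\xi|^{-\infty})$.
Green's formula for $\zeta\psi_\xi$ alone gives $\|\psi_\xi\|^2=\|h_\xi\|^2+O(|\xi|^{-\infty})$.
Therefore, for both signs,
$$
\la\psi_\xi,c^\pm\psi_\xi\ra=\|h_\xi^\pm\|^2+O(|\xi|^{-\infty}),
$$
and \eqref{eq:hadamard} follows from (b).

The state $c^\pm$ is thus Hadamard near $\BB$.
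In particular, $c_0^\pm$ satisfies \eqref{eq:hadamard} over the sphere $\{t=0,\,r=r_1\}$ for $r_1$ close to $r_-$.
By invariance under translations in $t$, it does so over the Cauchy hypersurface $\{r=r_1\}$, and hence on all of $\Xin$.
\end{proof}

\begin{corollary}\label{cor:inner}
In the state $c_0^\pm$ we have $\Delta^2\la T(\ell,\ell)\ra\to0$ uniformly as $r\searrow r_-$.
\end{corollary}

\begin{proof}
By (T1), the expression does not depend on $t$, and $\la T\ra$ extends smoothly to a neighborhood of $\BB$.
The vector field $\Delta\ell=\Delta\partial_r+\KK$ is smooth in the Kruskal chart and vanishes on $\BB$.
Now let $r\searrow r_-$ with $t=0$.
\end{proof}

\section{The flux theorem}\label{sec:flux}

\subsection{The difference of the two states}

In \cite{BS} the Cauchy hypersurface is compact, so that an operator with smooth kernel is of trace class.
Our hypersurface $\Sigma$ is a cylinder, and smoothness alone gives no control at large separation in $t$.
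Positivity makes up for this.

\begin{lemma}\label{lem:decay}
For every $N$,
$$
\sum_{j,m}\int_\R(1+|\omega|+|j|)^N\,\big\|c_\Un^-(\omega,j,m)-c_0^-(\omega,j,m)\big\|\,d\omega<\infty .
$$
\end{lemma}

\begin{proof}
Identify $\Sol(\Xin)$ with $L^2(\Sigma)$ and let $c$ be either $c_\Un^+$ or $c_0^+$.
A null geodesic meets $\Sigma$ only once, so the primed wavefront set of the kernel of $c$ lies in the diagonal.
Multiply the kernel of $c_0^+$ by $\chi(t-t')$, where $\chi\in C_c^\infty(\R)$ is real, even, and equal to $1$ near $0$.
The resulting operator $\Pi$ is bounded, selfadjoint, translation invariant, properly supported, and pseudolocal.
For both choices of $c$, the kernel of $c-\Pi$ is smooth.

Let $w$ be a compactly supported distribution on $\Sigma$.
The solution with data $\Pi w$ has wavefront set in $\NN^+$, and the one with data $(1-\Pi)w$ has wavefront set in $\NN^-$.
Hence $\Pi(1-\Pi)w=(1-\Pi)\Pi w$ is smooth.
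By the closed graph theorem, $\Pi(1-\Pi)$ has a smooth kernel.
It follows that $G^*G$ has a smooth kernel for
$$
G=c^{1/2}(1-\Pi)\quad\text{and}\quad G=(1-c)^{1/2}\Pi .
$$
Let $L=(1-\partial_t^2+\A_0^2)^N$.
The kernel of $LG^*GL$ is continuous, of positive type, and translation invariant.
By Bochner's theorem, the integral of its trace over the diagonal of $\{t=0\}$ equals $(2\pi)^{-1}\int\|G(\omega)L(\omega)\|_{\mathrm{HS}}^2\,d\omega$.
In particular, the latter is finite.
Since $c-\Pi=c(1-\Pi)-(1-c)\Pi$, we conclude that
$$
\int_\R\big\|\big(c_\Un^+(\omega)-c_0^+(\omega)\big)L(\omega)\big\|_{\mathrm{HS}}^2\,d\omega<\infty .
$$
By \eqref{eq:lambda} and elliptic regularity, $L(\omega)$ may be replaced by the weight $(1+|\omega|+|j|)^{2N}$.
As $N$ is arbitrary, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Other states}

A general Hadamard state may contain radiation which keeps falling into the black hole forever.
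The following condition excludes this.

\begin{definition}
A Hadamard state on $\Xin$ \emph{settles down to the Unruh state} if the smooth kernel $W$ of $c^--c_\Un^-$ on $\Sigma\times\Sigma$ has the following properties:
\begin{enumerate}
\item for every $t_0$, all derivatives of $W$ are bounded on $\{t,t'\ge t_0\}$;
\item $W(t+s,\cdot\,,t'+s,\cdot\,)\to0$ pointwise as $s\to\infty$.
\end{enumerate}
\end{definition}

\begin{example}
Apply a polynomial in field operators, smeared with test sections on $X$, to the vector representing the Unruh state.
By Wick's theorem, $W$ is then a finite sum of terms $\psi\otimes\bar\psi'$ with $\psi,\psi'$ of the form $c_\Un^\pm Sf$.
The symmetry operators $\partial_t$ and $\A$ preserve spatially compact solutions and commute with $c_\Un^\pm$.
Moreover, the flux through $\Sigma$ is at most the squared norm in $\Sol(X)$.
So $\psi|_\Sigma$ and $\psi'|_\Sigma$ lie in every Sobolev space, and the state settles down to the Unruh state.
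\end{example}

\begin{lemma}\label{lem:settle}
Suppose a state settles down to the Unruh state.
Let $p,p'\in\Xin$ approach the Cauchy horizon with $u$, $u'$, and $v-v'$ bounded.
Then the $\Psi_2\otimes\bar\Psi_2$-component of $(\Lambda^--\Lambda_\Un^-)(p,p')$ tends to zero, and so does $\Delta^2\big(\la T(\ell,\ell)\ra-\la T(\ell,\ell)\ra_\Un\big)(p)$.
The convergence is uniform in the angles and the bounded parameters.
\end{lemma}

\begin{proof}
Take the Fourier transform in $t$ and decompose into azimuthal modes.
Put $\Phi=\int_M^rK\Delta^{-1}dr$, so that $\partial_\omega\Phi=r_*$.
The solution operator from $\Sigma$ to the level $r$ is $e^{i\Phi\sigma_3}\mathcal U(r,\omega)$, where
$$
\partial_r\mathcal U=\Delta^{-1/2}\,e^{-i\Phi\sigma_3}\sigma_1e^{i\Phi\sigma_3}\A(\omega)\,\mathcal U,\qquad \mathcal U(M,\omega)=1 .
$$
The operator $\mathcal U$ is unitary and commutes with $\A(\omega)$, and $|\Delta|^{-1/2}(1+|r_*|)$ is integrable on $(r_-,M)$.
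By Duhamel's formula, $\mathcal U$ and $\partial_\omega\mathcal U$ are therefore bounded from $H^{s+1}(S^2)$ to $H^s(S^2)$, uniformly in $r$ and polynomially in $\omega$.

Regard $\Psi_2(p)$ and $\KK\Psi_2(p)$ as linear functionals of the data on $\Sigma$.
By Plancherel's theorem and the Sobolev embedding on $S^2$, there is an $N$ such that they are uniformly bounded in $(1+(t-v)^2)^{-1/2}H^{-N}(\Sigma)$.
The same holds for $\A\Psi_1(p)$, with $u$ in place of $v$.

The propagation speed $|dt/dr|$ of \eqref{eq:dirac} is at most $(r^2+a^2)|\Delta|^{-1}+a|\Delta|^{-1/2}$.
Hence all these functionals are supported in $\{t\ge u-C\}$.
After inserting a cutoff we may thus assume that all derivatives of $W$ are bounded on $\Sigma\times\Sigma$.
The translates of $W$ then tend to zero in $C^\infty$ on compact sets.
By dominated convergence,
$$
(1+(t-v)^2)^{-1/2}(1+(t'-v')^2)^{-1/2}\,W\longrightarrow0\quad\text{in }H^{2N}(\Sigma\times\Sigma).
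$$
This proves the first assertion and shows that the contribution of the first term in \eqref{eq:T} tends to zero.
The second term contributes $O(|\Delta|^{1/2})$.
\end{proof}

\subsection{The flux at the Cauchy horizon}

\begin{theorem}\label{thm:flux}
Let $0<a<M$.
There is a continuous function $\mathsf t(\vartheta)$ such that, for every Hadamard state which settles down to the Unruh state,
$$
\lim_{r\searrow r_-}\Delta^2\la T(\ell,\ell)\ra=\mathsf t(\vartheta)
$$
uniformly on $S^2$ and for $u$ in bounded sets.
It satisfies $\int_{S^2}\mathsf t\dA=4(r_-^2+a^2)\FF$, where
\begin{equation}\label{eq:F}
\FF=\frac1\pi\sum_{j,m}\int_0^\infty\omega_-\,\Gamma\,(\RR-n_-)\,d\omega
\end{equation}
converges absolutely.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:settle} and Corollary~\ref{cor:inner} it suffices to find the limit for $\la T\ra_\Un-\la T\ra_0$.
By (T2), we have to apply \eqref{eq:T} to the mode expansion of $\Lambda_\Un^--\Lambda_0^-$.
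The radial functions have constant norm, and $\sup|Z_{jm}|$ grows at most polynomially in $(\omega,j)$.
Lemma~\ref{lem:decay} therefore permits us to differentiate and to pass to the limit termwise.

The second term of \eqref{eq:T} tends to zero.
In the first term, $i\KK$ acts by $K$, which tends to $(r_-^2+a^2)\omega_-$, and $|y_2|^2$ tends to $|B_2|^2$.
By Proposition~\ref{prop:inner} the limit is
$$
\mathsf t=\frac{4(r_-^2+a^2)}{2\pi}\sum_{j,m}\int_\R\omega_-\,(n-n_-)\,|Z_{jm}(\omega)|^2\,d\omega .
$$
Integrate over $S^2$ and insert Proposition~\ref{prop:occupation}.
The substitution $(\omega,m)\mapsto(-\omega,-m)$ replaces $\omega_-$ by $-\omega_-$ and $n_-$ by $1-n_-$.
So negative and positive frequencies contribute equally, and \eqref{eq:F} follows.
\end{proof}

\begin{corollary}\label{cor:noextension}
Let $0<a<M$ and suppose a state settles down to the Unruh state.
Then its two-point functions do not extend to those of a Hadamard state on a neighborhood of any sphere $\{U=U_0,\,V=0\}$ in the Cauchy horizon.
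\end{corollary}

\begin{proof}
Assume they do.
Translations in $t$ preserve our class of states, so we may suppose that the sphere lies in the neighborhood of $\BB$ from Proposition~\ref{prop:inner}.
Then $\Lambda^--\Lambda_0^-$ is smooth for both arguments near the sphere.
By \eqref{eq:kruskalframe}, its $\Psi_2\otimes\bar\Psi_2$-component tends to zero as $V,V'\nearrow0$ with $V/V'$ fixed.
By Lemmas~\ref{lem:decay} and \ref{lem:settle}, this limit is also equal to
$$
\frac1{2\pi}\sum_{j,m}\int_\R(n-n_-)\,(V/V')^{-2i\nu_-}\,Z_{jm}\otimes\overline{Z_{jm}}\,d\omega .
$$
Fourier inversion gives $n=n_-$ almost everywhere.
Since $\Gamma>0$, Proposition~\ref{prop:occupation} and continuity imply $\RR=n_-$ for all $\omega\ge0$.
But at $\omega=0$ we have $\RR=0<n_-$ by Lemma~\ref{lem:monodromy}.
\end{proof}

\subsection{Rapidly rotating black holes}

The rates at which the black hole emits energy and angular momentum into the Dirac field are given by the series
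$$
\mathcal P=\frac1\pi\sum_{j,m}\int_0^\infty\omega\,\Gamma\,n_+\,d\omega,\qquad
\mathcal L=\frac1\pi\sum_{j,m}\int_0^\infty m\,\Gamma\,n_+\,d\omega,
$$
see \cite{Pa}.
We take these as definitions.

\begin{theorem}\label{thm:positive}
There are absolute constants $a_0<1$ and $c,C>0$ such that for $a_0M\le a<M$
$$
\big|\FF-(\Omega_-\mathcal L-\mathcal P)\big|\le C\kappa_-^2
\qquad\text{and}\qquad
\FF\ge cM^{-2}.
$$
\end{theorem}

\begin{proof}
Let $\delta/M$ be small, let $\omega>0$, and put $\nu=|\nu_+|+|\nu_-|\ge2M\omega$.
By \eqref{eq:lambda} we have $|j|\le|\lambda|+\nu/2$.
Distinguishing the cases $|\lambda|<12\nu+1$ and $|\lambda|\ge12\nu+1$, we deduce from Lemma~\ref{lem:barrier}\,(1) that $\Gamma e^{-\nu/20}\le Ce^{-\gamma(\nu+|j|)}$ with an absolute constant $\gamma>0$.
Since $\omega_-=-2\kappa_-\nu_-$, this implies
\begin{equation}\label{eq:error}
\sum_{j,m}\int_0^\infty|\omega_-|\,\Gamma\,e^{-\nu/20}\,d\omega
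\le C\kappa_-^2\sum_{j,m}e^{-\gamma|j|}\int_\R|\nu_-|e^{-\gamma|\nu_-|}\,d\nu_-\le C'\kappa_-^2 .
\end{equation}
By Lemma~\ref{lem:reflection},
$$
\big|\Gamma(\RR-n_-)+\Gamma n_+\big|\le4\,\Gamma e^{-\nu/20}.
$$
Together with Proposition~\ref{prop:occupation} and Lemma~\ref{lem:decay}, this shows that $\mathcal P$ and $\mathcal L$ converge absolutely.
Together with \eqref{eq:error}, it gives the first assertion, because
\begin{equation}\label{eq:main}
\Omega_-\mathcal L-\mathcal P=\frac1\pi\sum_{j,m}\int_0^\infty(-\omega_-)\,\Gamma\,n_+\,d\omega .
\end{equation}

The integrand in \eqref{eq:main} is negative only where $\omega_->0$.
There $\nu_-<0$, so $\nu_+=\nu_\infty+|\nu_-|\ge\nu/2$ and $n_+\le e^{-2\pi\nu}$.
By \eqref{eq:error}, this region contributes $O(\kappa_-^2)$.

Of the remaining contributions we keep only $j=1$, $m=\frac12$, and $\frac1{16}\le M\omega\le\frac18$.
Since $\Omega_-=a/(2Mr_-)\ge1/(2M)$, we have $-\omega_-\ge1/(8M)$ there.
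Since $M\Omega_+\to\frac12$ as $\delta/M\to0$, we also have $n_+\ge\frac12$.
Finally, $\Gamma$ is bounded below by Lemma~\ref{lem:barrier}\,(2).
Hence $\FF\ge c'M^{-2}-C\kappa_-^2$ with $c'>0$.
As $M\kappa_-\to0$ for $a/M\to1$, the theorem follows.
\end{proof}

\begin{corollary}
Let $a_0M\le a<M$.
There is a nonempty open set of latitudes $\vartheta$ on which $\mathsf t(\vartheta)>0$.
Along every outgoing principal null geodesic in $\Xin$ at such a latitude,
$$
\la T(\ell,\ell)\ra\sim\frac{\mathsf t(\vartheta)}{4\delta^2\,(r-r_-)^2}\longrightarrow+\infty\qquad\text{as }r\searrow r_-
$$
in every Hadamard state which settles down to the Unruh state. \qed
\end{corollary}

\appendix

\section{Estimates for the radial equation}

This appendix concerns only the ordinary differential equation \eqref{eq:radial}.
Its coefficients are single-valued on $\C\setminus[r_-,r_+]$.
The substitution $r=M+\delta\cosh x$, $\Delta^{1/2}=\delta\sinh x$, and \eqref{eq:nu} turn it into
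\begin{equation}\label{eq:x}
\frac{dy}{dx}=(ik\sigma_3+\lambda\sigma_1)y,\qquad
k=\frac{K}{\Delta^{1/2}}=\omega\delta\sinh x+\nu_+\coth\frac x2+\nu_-\tanh\frac x2 .
\end{equation}
As before, $\nu=|\nu_+|+|\nu_-|$.
The phrase ``for small $\delta/M$'' always refers to an absolute threshold.

\subsection{The interior}

Let $\tau$ be the trace of the monodromy of \eqref{eq:radial} along a loop around $[r_-,r_+]$.
Equivalently, $\tau$ is the trace of the transfer matrix of \eqref{eq:x} from $x_0$ to $x_0+2\pi i$, for any $x_0>0$.

\begin{lemma}\label{lem:monodromy}
For all $0<a<M$,
$$
\tau=2\cosh2\pi\nu_\infty-4\RR\cosh2\pi\nu_+\cosh2\pi\nu_- .
$$
If $\omega=0$ then $\RR=0$.
\end{lemma}

\begin{proof}
Shrink the loop onto the two edges of the cut.
The solutions on the lower edge are identified with those on the upper edge by multiplication with $\sigma_3$.
Let $\epsilon_+$ and $\epsilon_-$ be the involutions of the interior solution space which act as $\sigma_3$ on $A$ and on $B$, respectively.
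They are traceless, and $\operatorname{tr}(\epsilon_+\epsilon_-)=2-4\RR$.
By \eqref{eq:frobenius}, one turn around $r_\pm$ combined with the identification of the edges acts by
$$
\epsilon_\pm e^{-2\pi\nu_\pm\epsilon_\pm}=\epsilon_\pm\cosh2\pi\nu_\pm-\sinh2\pi\nu_\pm .
$$
The trace of the product of these two maps is the stated expression.

If $\omega=0$, then $\lambda=j$ and $\nu_\infty=0$, so that $k\to0$ as $\Re x\to\infty$.
Letting $x_0\to\infty$ gives $\tau=\operatorname{tr}e^{2\pi ij\sigma_1}=2$, and hence $\RR=0$.
\end{proof}

\begin{lemma}\label{lem:reflection}
For small $\delta/M$, all $\omega>0$, and all $j,m$,
$$
|\RR-n_-+n_+|\le4e^{-\nu/20}.
$$
\end{lemma}

\begin{proof}
From Lemma~\ref{lem:monodromy} and $n_\pm=e^{\mp2\pi\nu_\pm}/(2\cosh2\pi\nu_\pm)$ we obtain
$$
\RR-n_-+n_+=\frac{2e^{-2\pi\nu_\infty}-\tau}{4\cosh2\pi\nu_+\cosh2\pi\nu_-}.
$$
The denominator is at least $e^{2\pi\nu}$.
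So it suffices to show that $|\tau|\le2e^{2\pi\cdot0.99\,\nu}$.

On the line $x=x_0+is$ the equation is $dy/ds=(-k\sigma_3+i\lambda\sigma_1)y$, and
$$
|k-\nu_\infty|\le\frac{2\nu}{e^{x_0}-1}+\frac{\delta e^{x_0}}{2M}\,\nu_\infty .
$$
Recall that $0<\nu_\infty\le\nu$.
Choose first $x_0$ large and then $\delta/M$ small, so that the right-hand side is at most $\nu/100$.
We have to find a norm on $\C^2$ in which solutions grow at a rate of at most $0.99\,\nu$.

If $\nu\ge2\nu_\infty$ we use the standard norm.
The rate is then at most $\sup|k|\le0.51\,\nu$.

Now let $\nu\le2\nu_\infty$.
Then $r_+\nu_\infty-am=K(r_+)=2\delta\nu_+\le4\delta\nu_\infty$, and so $m\ge(1-3\delta/M)\nu_\infty$.
By \eqref{eq:lambda},
$$
|\lambda|\ge m-\nu_\infty/2\ge\nu_\infty/4
$$
for $\delta\le M/12$.
Put $\mu=\nu_\infty/(16\lambda)$, so that $|\mu|\le\frac14$, and use the norm $\|y\|_\mu^2=\la y,(1+\mu\sigma_2)y\ra$.
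For $F=-\nu_\infty\sigma_3+i\lambda\sigma_1$ one computes
$$
(1+\mu\sigma_2)F+F^*(1+\mu\sigma_2)=2(\mu\lambda-\nu_\infty)\sigma_3=-\tfrac{15}{8}\nu_\infty\sigma_3 .
$$
Since $\pm\sqrt{1-\mu^2}\,\sigma_3\le1+\mu\sigma_2$, the matrix $F$ contributes at most $\sqrt{15/16}\,\nu_\infty$ to the rate.
The remaining term $(\nu_\infty-k)\sigma_3$ has norm at most $\sqrt{5/3}\,\nu/100$ with respect to $\|\cdot\|_\mu$.
The sum is less than $0.99\,\nu$.
\end{proof}

\subsection{The exterior}

\begin{lemma}\label{lem:barrier}
For small $\delta/M$ and $\omega>0$ the following holds:
\begin{enumerate}
\item If $|\lambda|\ge12\nu+1$, then $\Gamma\le e^{-|\lambda|}$.
\item If $j=1$, $m=\frac12$, and $\frac1{16}\le M\omega\le\frac18$, then $\Gamma$ is bounded below by a positive absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\lambda\ge0$.
For $x\in(0,\infty)$ put $H=|J|^2$ and $Q+iI=2\bar J_1J_2$ with $Q,I$ real.
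Then $H^2=1+Q^2+I^2$, $H(\infty)=1$, and $H(0)=2\Gamma^{-1}-1$.
By \eqref{eq:x},
$$
H'=2\lambda Q,\qquad Q'=2\lambda H+2kI,\qquad I'=-2kQ .
$$
We draw three conclusions.
\begin{enumerate}
\item[(a)] Everywhere, $|(\log H)'|\le2\lambda$.
\item[(b)] On an interval where $|k|\ge2\lambda$, the function $H$ varies at most by an absolute factor.
Indeed, $\tilde H=H+(\lambda/k)I$ lies between $H/2$ and $3H/2$ and satisfies $\tilde H'=(\lambda/k)'I$.
The total variation of $\lambda/k$ on the interval is bounded by an absolute constant, since $|\lambda/k|\le\frac12$ and $k$ is a rational function of $e^x$ of degree at most $4$.
\item[(c)] Where $|k|\le\lambda/2$, we have $Q'\ge\lambda H\ge\lambda\sqrt{1+Q^2}$, that is, $(\operatorname{arsinh}Q)'\ge\lambda$.
\end{enumerate}

To prove (1), note that $|k-\omega\delta\sinh x|\le3\nu\le\lambda/4$ for $x\ge1$.
Define $x_1<x_2$ by
$$
\omega\delta\sinh x_1=\lambda/4,\qquad \omega\delta\sinh x_2=9\lambda/4 .
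$$
Then $x_2-x_1\le\log9$ and $\sinh x_1\ge6M/\delta$.
Moreover, $|k|\le\lambda/2$ on $[1,x_1]$ and $k\ge2\lambda$ on $[x_2,\infty)$.
In what follows, $C$ denotes absolute constants.
From (b), (a), and $\lambda\ge1$ we get $H(x_1)\le e^{C\lambda}$.
Then (c) gives $\operatorname{arsinh}Q(1)\le(C-x_1)\lambda$.
Applying (a) on $[0,1]$ we find $H(0)\ge e^{(x_1-C)\lambda}$.
Since $x_1\to\infty$ as $\delta/M\to0$, this proves (1).

In the situation of (2) we have $\lambda\le\frac98$.
For $r_+<r\le1.01M$ and small $\delta/M$ we have $K\le-M/5$ and $\Delta^{1/2}\le M/100$, so $|k|\ge20$.
For $r\ge100M$ we have $k\ge6$.
Thus (b) applies on both of these intervals.
The interval between them has $x$-length $\int\Delta^{-1/2}dr$, which stays bounded as $\delta/M\to0$.
By (a), $H(0)$ is bounded by an absolute constant.
\end{proof}

\end{document}
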